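\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}

\begin{document}

\title{Random Access without Listening Is Never Universally Stable,\\ Even with a Common Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Centralised ALOHA is stable for every stationary ergodic input of rate below $e^{-1}$, and it serves any $n$ customers with delays of order $n$. It achieves this by knowing the current workload. We ask whether either property survives when a customer learns only the outcomes of its own transmissions, but may use a common clock and common randomness. In this setting a Poisson input can still be served at any rate below $e^{-1}$.

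We show that both properties are lost, for every protocol. Each protocol is unstable for some bounded stationary ergodic input of arbitrarily small rate, and under this input almost all customers miss their deadlines, however long these are. Each protocol also suffers delays of order at least $n\log\log\log n$ on some patterns of $n$ arrivals. For protocols that transmit independently in different slots, we prove that the optimal order of delay lies between $n\log\log n/\log\log\log n$ and $n\log\log n$.
\end{abstract}

\section{Introduction}

In a random multiple-access system, customers share a slotted channel, and a packet gets through only if no other packet is sent in the same slot. Since Abramson's ALOHA network~\cite{Abramson}, a central question has been how much the customers need to know in order to use such a channel efficiently.

The benchmark is centralised ALOHA, whose version with impatient customers was studied by Frolkova, Foss and Zwart~\cite{FFZ}. There, each of the $W(t)$ customers present transmits with probability $1/W(t)$, so a non-empty system serves someone with probability at least $e^{-1}$. Comparison with a single-server queue yields two properties that require no knowledge of the input.
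\begin{itemize}
\item \emph{Universal stability:} the workload is tight for every stationary ergodic input of rate below a fixed positive threshold, here $e^{-1}$ (see~\cite{Loynes}).
\item \emph{Linear delay:} if $n$ customers arrive, at whatever times, then with high probability each of them waits $O(n)$ slots. This is why time and space are scaled by the same factor in the fluid limit.
\end{itemize}
The workload need not be announced if customers can listen to the channel. Listening is enough for constant throughput under arbitrary arrivals~\cite{BFGY}, even without collision detection~\cite{BKKP}.

A protocol is \emph{acknowledgement-based} if customers cannot listen and learn only whether their own attempts succeed. Without a common clock, strong negative results are known for classes of such protocols. After the work of Kelly and MacPhee~\cite{KM}, Aldous~\cite{Aldous} proved that binary exponential backoff is unstable for every Poisson input. Goldberg and Lapinskas~\cite{GL} extended instability to all backoff protocols. Superlinear lower bounds on the delay, for customers that transmit independently in different slots, were obtained in~\cite{DKS,Cai}.

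A common clock changes the picture. Goldberg, MacKenzie, Paterson and Srinivasan~\cite{GMPS} used it to serve a Poisson input of any rate below $e^{-1}$ with bounded mean delay. For arbitrary arrivals, Cai, Chen, Du, Kopelowitz, Pettie and Plosk~\cite{Cai} obtained delay $n(\log\log n)^{1+o(1)}$. These results left open whether a clock can replace listening altogether. To our knowledge, no superlinear lower bound was known for randomised protocols with a clock. (The lower bound in~\cite{Scheduler} concerns a different model, where an adversary may also suspend customers.)

In this paper we show that a clock cannot replace listening. \emph{No acknowledgement-based protocol is universally stable at any positive rate, and none has linear delay.} The protocol may use a clock, common randomness, unlimited memory and arbitrary dependence between its attempts. For protocols with independent attempts, we also determine the optimal delay up to a factor $\log\log\log n$.

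The difficulty is that an input of small rate can jam the channel only by keeping its customers in the system for a long time. Every success removes a jammer, which may permit further successes, and a protocol can be designed to exploit such cascades. We construct an input in which the growth of cascades is bounded independently of the protocol.

Two limitations should be mentioned. The destabilising input depends on the protocol and is not i.i.d.; by~\cite{GMPS}, it cannot in general be taken Poisson. Also, for general protocols a gap remains between our lower bound $n\log\log\log n$ and our upper bound $n\log\log n$.

Section~\ref{sec:model} describes the model. Section~\ref{sec:input} introduces the input and the key lemma about it. The main theorems are stated in Section~\ref{sec:main}. The first two are derived from the lemma in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and the lemma is proved in Section~\ref{sec:lemma}. Section~\ref{sec:proof3} treats protocols with independent attempts.

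\paragraph{Notation}
Intervals of slots, ages and exponents consist of integers. The cardinality of a set is $|\cdot|$, the indicator of an event is $\I\{\cdot\}$, and logarithms are natural. An \emph{aligned} interval of length $b$ has the form $[ib,(i+1)b)$ with an integer $i$.

\section{Stochastic model description}\label{sec:model}

Slots are numbered $t=0,1,\dots$, and the system is initially empty. At the beginning of slot $t$, $A(t)$ customers arrive, each with one packet. A customer that arrived at $s$ has \emph{age} $t-s$ in slot $t$. A customer that is the only one to transmit in a slot is \emph{served} and leaves. Its age in that slot is its \emph{delay}. The number of customers present at the end of slot $t$ is $W(t)$.

While a customer is present, all its earlier attempts have failed. It therefore has nothing to adapt to, and it may draw all its attempt times on arrival.

\begin{definition}
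A \emph{protocol} consists of a random element $\zeta$ and, for each $s\ge0$, a law $\mu_s(\cdot\mid\zeta)$ on the subsets of $[s,\infty)$. Given $\zeta$, each customer arriving at $s$ independently draws a \emph{schedule} $S$ from this law. It transmits in the slots of $S$ until it is served. The input is independent of $\zeta$ and of the randomness used for the schedules.
\end{definition}

The dependence on $s$ represents the clock, and $\zeta$ represents common randomness. Customers are patient unless we say that they have \emph{patience} $D$. In that case they transmit only at ages below $D$ and then abandon the system.

\begin{definition}
A protocol is \emph{of ALOHA type} if there are deterministic numbers $p(s,t)$ such that a customer arriving at $s$ includes each slot $t\ge s$ in its schedule independently with probability $p(s,t)$.
\end{definition}

\section{Layered input}\label{sec:input}

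Fix integers $M\ge1$ and $m\ge0$, and put
\begin{equation}\label{eq:const}
g=5\cdot2^{m+2}(m+2)^2,\qquad \delta=1/g,\qquad J=2(m+2)g^2,\qquad r=(m+1)J.
\end{equation}
For $\ell=0,\dots,m$, let
\[
\theta_\ell=\frac1{\ell+2},\qquad \mathcal J_\ell=\{\ell J+1,\dots,(\ell+1)J\}.
\]
The input is obtained by thinning a heavy stream of batches on $m+1$ time scales.

\begin{definition}\label{def:input}
Let $k\ge M$, and let $T_0,\dots,T_{m+1}$ be positive integers, each dividing the next. Take the following independent random elements.
\begin{itemize}
\item A shift $\sigma$, uniform on $[0,T_{m+1})$. The aligned intervals of length $T_\ell$, shifted by $\sigma$, are called \emph{$\ell$-blocks}.
\item For $\ell\le m$, each $\ell$-block is \emph{flagged} with probability $2\theta_\ell$. In particular, all $0$-blocks are flagged.
\item For each slot $s$, a Bernoulli variable $B(s)$ with mean $M/k$ and a real mark $u(s)$ uniform between $0$ and $1$.
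\end{itemize}
The \emph{level} $\chi(s)$ of slot $s$ is the largest $\ell$ such that the $\ell$-block containing $s$ is flagged. The \emph{layered input} is
\[
A(s)=kB(s)\,\I\{u(s)\le\theta_{\chi(s)}\}.
\]
\end{definition}

This input is bounded. It is stationary and ergodic, being a uniformly shifted concatenation of i.i.d.\ $(m+1)$-blocks. We have
\[
\P\{\chi(s)=\ell\}=\frac2{\ell+2}\prod_{j=\ell+1}^m\frac j{j+2}=\frac{2(\ell+1)}{(m+1)(m+2)}.
\]
Hence the rate of the input is $My$, where
\begin{equation}\label{eq:y}
y:=\E\theta_{\chi(s)},\qquad \frac1{m+2}\le y\le\frac2{m+2}.
\end{equation}

Whenever $B(s)=1$, we speak of $k$ \emph{potential customers} arriving at $s$ and give schedules to all of them, whether or not they survive the thinning. The next definition measures how many slots these customers can cover at a given range of ages.

\begin{definition}
A \emph{band} is a triple $c=(a,b,k)$ of positive integers with $a<b$ and $k\ge Mga$. For a finite interval $I$ of slots, let $G_I(c)$ be the following random bipartite graph. Its vertices are the slots of $I$ and the potential customers arriving in $I$, for batch size $k$. A customer with arrival time $s$ and schedule $S$ is joined to slot $t$ if $t\in S$ and $a\le t-s<b$.

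An \emph{assignment} is a non-negative weighting of the edges with total at most $1$ at each slot and at most $1/8$ at each customer. Let $\nu(G)$ be the maximal total weight of an assignment in $G$, and put
\[
U_I(c)=\E\nu(G_I(c))/|I|.
\]
\end{definition}

Clearly $0\le U_I(c)\le1$, and $U_I(a,b,k)$ is non-decreasing in $b$. We use the following case of the max-flow min-cut theorem~\cite{FF}.

\begin{proposition}\label{prop:cut}
For a set $H$ of customers, let $\Gamma(H)$ be the set of slots joined to some customer outside $H$. Then $\nu(G)=\min_H\bigl(|H|/8+|\Gamma(H)|\bigr)$.
\end{proposition}

\begin{definition}
A \emph{frame} for a band $c=(a,b,k)$ consists of bands $c_j=(a_j,b_j,k_j)$, $j=1,\dots,r$, and lengths $T_0,\dots,T_{m+1}$, each dividing the next, such that
\begin{gather}
a\le a_1<b_1\le a_2<\dots\le a_r<b_r\le b,\qquad k_j\ge k,\label{eq:F1}\\
T_\ell\le b_j-a_j\quad\text{and}\quad b_j\le\delta T_{\ell+1}\qquad\text{for } j\in\mathcal J_\ell,\ \ell=0,\dots,m.\label{eq:F2}
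\end{gather}
\end{definition}

\begin{lemma}\label{lem:key}
Consider any protocol, a finite interval $I$, and a band $c=(a,b,k)$ with a frame such that
\begin{equation}\label{eq:flat}
U_I(c)-\frac1r\sum_{j=1}^rU_I(c_j)\le2\delta.
\end{equation}
Let the system be empty at the beginning of $I$ and be fed by the layered input with parameters $k,T_0,\dots,T_{m+1}$. Then the expected number of customers served during $I$ at ages below $b$ is at most $9y|I|$. The same holds if the customers have patience $D\ge b_r$.
\end{lemma}

The expected number of arrivals in $I$ is $My|I|$. Thus $M$ controls the proportion of customers served, and $m$ then controls the rate.

\section{Main theorems}\label{sec:main}

Let $\Sigma_D(N)$ be the number of customers served in slots $[0,N)$ at ages below $D$.

\begin{theorem}\label{th:unstable}
For every protocol, every $\lambda>0$ and every $0<\varepsilon<1/2$, there is a bounded stationary ergodic input, of some rate $0<\lambda'\le\lambda$, such that
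\begin{equation}\label{eq:loss}
\liminf_{N\to\infty}\frac{\E\Sigma_D(N)}{\lambda'N}\le\varepsilon\qquad\text{for every }D.
\end{equation}
The workload $\{W(t);\ t\ge0\}$ is not tight. For all sufficiently large $D$, inequality~\eqref{eq:loss} also holds for customers with patience $D$.
\end{theorem}

\begin{theorem}\label{th:delay}
There are absolute constants $c_1>0$ and $N_0$ with the following property. For every protocol and every $N\ge N_0$, there is a deterministic pattern of $n$ arrivals, $\log\log\log N\le n\le N$, for which the expected number of customers with delay at least
\[
c_1\,n\log\log\log N
\]
is at least $n/4$.
\end{theorem}

The pattern is chosen without seeing any random choice of the protocol, including $\zeta$. The protocol may know the bound $N$.

\begin{theorem}\label{th:aloha}
There are absolute constants $c_2,C_2>0$ such that the following hold for all sufficiently large $N$ in \textup{(i)} and $n$ in \textup{(ii)}.
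\begin{itemize}
\item[\textup{(i)}] For every protocol of ALOHA type, there is a deterministic pattern of $n$ arrivals, $\log\log N\le n\le N$, such that with probability at least $1/2$ some customer has delay at least $c_2\,n\log\log N/\log\log\log N$.
\item[\textup{(ii)}] There is a protocol of ALOHA type, not depending on $n$, such that for every pattern of $n$ arrivals, with probability at least $1-1/n$ all delays are at most $C_2\,n\log\log n$.
\end{itemize}
\end{theorem}

The proofs of Theorems~\ref{th:unstable} and~\ref{th:delay} have three steps. First, since $U_I$ is bounded, every protocol has a band satisfying~\eqref{eq:flat}. This is a bounded-potential argument of the kind familiar from Szemer\'edi's regularity lemma~\cite{Szemeredi}. Second, by duality, \eqref{eq:flat} provides a set of slots that contains every attempt in the band of all but a few customers, and is almost entirely covered by each group $\mathcal J_\ell$ of sub-bands. Third, we show that this set stays jammed. Arrivals are scarce in a flagged block, but older customers keep the channel busy there. The flags are rare and independent of the past, so each level at most doubles the leak through the jam.

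\section{Proof of Theorem~\ref{th:unstable}}\label{sec:proof1}

Choose $M\ge9/\varepsilon$, and then $m$ with $2M/(m+2)\le\lambda$. By~\eqref{eq:y}, the rate $\lambda'=My$ is at most $\lambda$.

There are countably many bands. Hence there is a sequence $N_n\to\infty$ such that $U(c):=\lim_nU_{[0,N_n)}(c)$ exists for every band $c$. The function
\[
U^*(x)=\sup\{U(a,b,k)\colon (a,b,k)\text{ is a band with }a\ge x\}
\]
is non-increasing. Let $U^*$ be its limit as $x\to\infty$. Fix $a$ with $U^*(a)\le U^*+\delta/2$, and put $k=Mga$, $b_0=a$ and $T_0=1$.

We construct a frame recursively. Given $T_\ell$, choose for the successive $j\in\mathcal J_\ell$ a band $c_j$ with $a_j\ge b_{j-1}$ and $U(c_j)\ge U^*-\delta/2$. By monotonicity, we may enlarge $b_j$ so that $b_j-a_j\ge T_\ell$. Note that $k_j\ge Mga_j\ge k$. When the group is complete, let $T_{\ell+1}$ be a multiple of $T_\ell$ that is at least $gb_{(\ell+1)J}$.

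For every $D\ge b_r$, this is a frame for $(a,D,k)$, and the corresponding layered input does not depend on $D$. Moreover,
\[
U(a,D,k)-\frac1r\sum_{j=1}^rU(c_j)\le\delta.
\]
So \eqref{eq:flat} holds for $I=[0,N_n)$ with $n$ large, and Lemma~\ref{lem:key} gives
\[
\E\Sigma_D(N_n)\le9yN_n\le\varepsilon\lambda'N_n,
\]
both for patient customers and for patience $D$. For patient customers $\Sigma_D$ is non-decreasing in $D$, so \eqref{eq:loss} holds for all $D$.

Finally, let $F(t)$ be the number of arrivals in $(t-D,t]$, and let $F'(t)$ be the number of those served by the end of slot $t$. Then $W(t)\ge F(t)-F'(t)$ and $\sum_{t<N}F'(t)\le D\Sigma_D(N)$. By Markov's inequality, the average of $\P\{F'(t)\ge\lambda'D/2\}$ over $t<N_n$ is at most $2\varepsilon$ for large $n$. By the ergodic theorem, $\P\{F(t)\ge3\lambda'D/4\}\to1$ as $D\to\infty$, uniformly in $t\ge D$. Therefore
\[
\liminf_{D\to\infty}\ \sup_t\P\{W(t)\ge\lambda'D/4\}\ge1-2\varepsilon>0,
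\]
and the workload is not tight. \qed

\section{Proof of Theorem~\ref{th:delay}}\label{sec:proof2}

Put $M=72$, $m=\lfloor\log\log\log N\rfloor$ and $h=Mg$.

\paragraph{Choice of a band}
We build a tree of depth $g$ whose nodes are intervals of exponents. The root is $[0,4(r+1)^g)$. To obtain the children of a node, split it into $r+1$ equal parts and discard the last part. Every node has length at least $4$. To a node $V=[\alpha,\beta)$ attach the band
\[
c_V=(a_V,b_V,k_V)=(h^\alpha,h^{\beta-1},h^{\alpha+1}).
\]
If the children of $V$ have length $p$, then their bands and the lengths $T_\ell=h^{\alpha+\ell Jp}$ form a frame for $c_V$. Indeed, \eqref{eq:F1} is clear, and for $j\in\mathcal J_\ell$ we have $b_j-a_j\ge a_j\ge T_\ell$ and $b_j\le T_{\ell+1}/h$. In addition,
\begin{equation}\label{eq:short}
k_V\le T_{m+1}=h^{\beta-p}\le b_V/h^3.
\end{equation}

Let $b^*$ be the value of $b_V$ at the root. Let $\overline U(V)$ be the average of $U_I(c_V)$ over the aligned intervals $I\subseteq[0,b^*)$ of length $b_V$. Assignments on disjoint subintervals of $I$ combine into an assignment on $I$. Hence, for a child $V'$ of $V$, the average of $U_I(c_{V'})$ over these same intervals $I$ is at least $\overline U(V')$.

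The mean of $\overline U$ over the nodes of a given depth lies between $0$ and $1$. So in one of the $g$ steps from a depth to the next, it decreases by at most $\delta$. By averaging, there are a non-leaf node $V$ and an interval $I$ of length $b=b_V$ for which \eqref{eq:flat} holds.

\paragraph{Choice of an arrival pattern}
Run the layered input in $I$ only. Let $n$ be the number of arrivals, $n_1$ the number of arrivals in the first half of $I$, and $\Sigma$ the number of customers served in $I$. Put $\bar n=\E n=Myb$. All ages in $I$ are below $b$, so Lemma~\ref{lem:key} gives $\E\Sigma\le\bar n/8$. Also $\E n_1=\bar n/2$.

We have $\E A(s)^2=k_VMy$ and $\E A(s)A(s')\le M^2y$ for $s\ne s'$. If $|s-s'|\ge T_{m+1}$, the two levels are independent, and $\E A(s)A(s')=(My)^2$. By~\eqref{eq:short} and $y\ge1/h$,
\[
\E n^2\le\bar n^2+\bar n\,(2MT_{m+1}+k_V)\le2\bar n^2.
\]
It follows that
\[
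\E\Bigl[n_1-\Sigma-\frac n4-\frac{n^2}{20\bar n}\Bigr]\ge\bar n\Bigl(\frac12-\frac18-\frac14-\frac1{10}\Bigr)>0.
\]
Fix a realisation of the arrivals for which the conditional expectation of this expression is positive. The conditioning does not change the law of $\zeta$ or of the schedules. For this pattern $0<n<15\bar n$, and on average more than $n/4$ customers from the first half of $I$ are not served in $I$. By~\eqref{eq:y}, their delays are at least
\[
\frac b2\ge\frac{(m+2)\,n}{4320}.
\]

It remains to check the range of $n$. Customers come in batches, so $n\ge k_V\ge h>m+1$. On the other hand, $n\le15Mh^{4(r+1)^g}$. By~\eqref{eq:const}, the triple logarithm of the last quantity is $m\log2+O(\log m)$, which is at most $m$ for large $m$. Hence $n\le N$. \qed

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lemma}

Let $\mathcal G$ be the $\sigma$-algebra generated by $\zeta$, the shift $\sigma$, the variables $B(s)$ and $u(s)$, and the schedules of all potential customers. The flags are independent of $\mathcal G$. In this section only slots of $I$ and potential customers arriving in $I$ are considered.

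\subsection{Heavy and light customers}

Let $H$ attain the minimum in Proposition~\ref{prop:cut} for $G_I(c)$, and choose it as a function of this graph. Call the customers in $H$ \emph{heavy} and the others \emph{light}. We have $|H|\le8|I|$. Given the graph, each potential customer survives the thinning with probability $y$. So the expected number of heavy customers that enter the system is at most $8y|I|$.

Let $X$ be the set of slots in which a light customer is served at an age below $b$. It suffices to show that
\begin{equation}\label{eq:goal}
\E|X|\le y|I|.
\end{equation}
Define the $\mathcal G$-measurable set
\[
R=\Gamma(H)\cup\{t\in I\colon B(s)=1\text{ for some }s\in I\text{ with }0\le t-s<a\}.
\]
Then $X\subseteq R$. Since $aM/k\le\delta$, Proposition~\ref{prop:cut} gives
\begin{equation}\label{eq:dual}
\E\bigl(|H|/8+|R|\bigr)\le|I|\,(U_I(c)+\delta).
\end{equation}

\subsection{Covering by light customers}

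Put
\[
U_\ell=\frac1J\sum_{j\in\mathcal J_\ell}U_I(c_j),\qquad \Delta_\ell=U_I(c)-U_\ell+3\delta.
\]
By~\eqref{eq:flat},
\begin{equation}\label{eq:sumDelta}
\sum_{\ell=0}^m\Delta_\ell\le5(m+1)\delta.
\end{equation}

\begin{lemma}\label{lem:cover}
For each $\ell=0,\dots,m$, there are $\mathcal G$-measurable weights $v(i,t)\ge0$, indexed by potential customers $i$ and slots $t$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] Suppose that $v(i,t)>0$ and that $i$ arrives at $s$. Then $i$ is light, $u(s)\le\theta_\ell$, the slot $t$ belongs to the schedule of $i$, $t-s<b_r$, and $s$ and $t$ lie in the same $(\ell+1)$-block.
\item[\textup{(ii)}] For each $i$, $\sum_tv(i,t)\le1/(8\theta_\ell)$, and $\sum_{t\in Q}v(i,t)\le1/2$ for every $\ell$-block $Q$.
\item[\textup{(iii)}] The defects $d(t):=\I\{t\in R\}-\sum_iv(i,t)$ are non-negative, and $\E\sum_td(t)\le\Delta_\ell|I|$. In particular, $\Delta_\ell\ge0$.
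\end{itemize}
\end{lemma}

\begin{proof}
The sub-bands have their own batch sizes, so we first transfer their assignments to batch size $k$. Condition on $\zeta$, and identify each schedule with its intersection with $I$.

For $j\in\mathcal J_\ell$, let $f_j$ be an optimal assignment in $G_I(c_j)$, chosen as a function of that graph. Denote its customers arriving at $s$ by $(s,1),\dots,(s,k_j)$. For each possible schedule $S$, define
\[
w_j(s,S,t)=\frac1{k_j}\sum_{q=1}^{k_j}\E\bigl[f_j((s,q),t)\bigm|B(s)=1,\ (s,q)\text{ has schedule }S\bigr].
\]
This number vanishes unless $t\in S$ and $a_j\le t-s<b_j$, and $\sum_tw_j(s,S,t)\le1/8$. Let $\bar w_j(s,t)$ be its mean over $S$. Then $k_j\bar w_j(s,t)$ is the mean weight that a batch at $s$ gives to $t$. Since $k\le k_j$, and since such a batch occurs with probability $M/k_j$,
\begin{equation}\label{eq:means}
k\bar w_j(s,t)\le1,\qquad M\sum_s\bar w_j(s,t)=\E\sum_if_j(i,t)\le1.
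\end{equation}

Now return to batch size $k$. For a potential customer $i$ with arrival time $s$ and schedule $S$, put
\[
w(i,t)=\frac{\I\{u(s)\le\theta_\ell\}}{J\theta_\ell}\sum_{j\in\mathcal J_\ell}w_j(s,S,t),\qquad K(t)=\sum_iw(i,t).
\]
For fixed $t$, write $K(t)=\sum_sY_s$, where $Y_s$ is the contribution of the customers arriving at $s$. The $Y_s$ are independent. Each involves at most one index $j$, because the age ranges $[a_j,b_j)$ are disjoint. For that index, \eqref{eq:means} gives
\[
\E Y_s=\frac{M\bar w_j(s,t)}J,\qquad
\E Y_s^2\le\frac{M\theta_\ell}k\cdot\frac{k\bar w_j(s,t)+(k\bar w_j(s,t))^2}{(J\theta_\ell)^2}\le\frac{2\,\E Y_s}{J\theta_\ell}.
\]
Hence $\E K(t)\le1$ and $\operatorname{Var}K(t)\le2/(J\theta_\ell)\le\delta^2$. Consequently,
\[
\E\min\{1,K(t)\}\ge\E K(t)-\E|K(t)-\E K(t)|\ge\E K(t)-\delta.
\]
Summing over $t$ and averaging over $\zeta$, we obtain
\begin{equation}\label{eq:primal}
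\E\sum_t\min\{1,K(t)\}\ge|I|\,(U_\ell-\delta).
\end{equation}

The normalised weights $w(i,t)/\max\{1,K(t)\}$ add up to $\min\{1,K(t)\}$ at slot $t$. We obtain $v$ from them by two deletions. First, delete the weights of heavy customers. The marks are independent of $H$, so the expected loss is at most $\E|H|\cdot\theta_\ell/(8\theta_\ell)=\E|H|/8$. Second, delete the weights for which the arrival time and the slot lie in different $(\ell+1)$-blocks. The normalised weights are independent of $\sigma$, and a given pair is separated with probability at most $b_j/T_{\ell+1}\le\delta$. So the expected loss is at most $\delta|I|$.

Property (i) holds by construction. The weights $v$ are carried by edges of $G_I(c)$ at light customers, so they vanish outside $R$, and $d(t)\ge0$. By~\eqref{eq:dual} and~\eqref{eq:primal},
\[
\E\sum_td(t)\le\E|R|+\E|H|/8-|I|\,(U_\ell-2\delta)\le\Delta_\ell|I|,
\]
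which is (iii).

Each sub-band contributes at most $1/(8J\theta_\ell)$ to the total weight of a customer. This gives the first part of (ii). During an $\ell$-block the age of a customer takes at most $T_\ell$ consecutive values. By~\eqref{eq:F2}, these values meet at most two of the ranges $[a_j,b_j)$, $j\in\mathcal J_\ell$. So its weight in the block is at most $1/(4J\theta_\ell)\le1/2$.
\end{proof}

\subsection{Growth of the leak}

Let $\pi_\ell=\P\{\chi(t)\le\ell\}=\prod_{j=\ell+1}^m(1-2\theta_j)$, and put
\[
x_\ell=\frac{\E|\{t\in X\colon\chi(t)\le\ell\}|}{\pi_\ell|I|},\quad \ell=0,\dots,m,\qquad x_{-1}=0.
\]
Then $\E|X|=x_m|I|$.

Fix $\ell$ and the weights $v$ of Lemma~\ref{lem:cover}. Call an $(\ell+1)$-block \emph{open} if it is contained in no flagged $j$-block with $j>\ell$. A slot has level at most $\ell$ exactly when its $(\ell+1)$-block is open. It has level $\ell$ exactly when, in addition, its $\ell$-block is flagged.

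Let $t\in X$ lie in an open block, and let $v(i,t)>0$. By (i), customer $i$ arrives at some slot $s$ of the same block, and $u(s)\le\theta_\ell\le\theta_{\chi(s)}$. So $i$ does enter the system. It is scheduled to transmit at $t$, and it has not abandoned by then. There is no collision at $t$, so \emph{$i$ is served at or before $t$}. Since $i$ is light, its service slot belongs to $X$.

For an $\ell$-block $Q$, put
\[
d(Q)=\sum_{t\in Q}d(t),\qquad e(Q)=\sum_{t\in Q}\ \sum_{i\text{ served before }Q}v(i,t).
\]
Suppose that $Q$ lies in an open block. Sum the identity $1=d(t)+\sum_iv(i,t)$ over $t\in X\cap Q$. Customers served before $Q$ contribute at most $e(Q)$. Every other contributing customer is served in $X\cap Q$. There are at most $|X\cap Q|$ of those, and each contributes at most $1/2$ by (ii). Therefore
\begin{equation}\label{eq:block}
|X\cap Q|\le2\bigl(d(Q)+e(Q)\bigr).
\end{equation}

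Condition on $\sigma$, so that the blocks are fixed. The flag of $Q$ affects no arrival before $Q$. Hence it is independent of $d(Q)$, $e(Q)$ and the event that $Q$ lies in an open block, taken together. Let $\sum'$ denote summation over the $\ell$-blocks that lie in open blocks. Multiplying \eqref{eq:block} by the indicator of the flag and summing, we get
\begin{equation}\label{eq:flag}
\E|\{t\in X\colon\chi(t)=\ell\}|\le4\theta_\ell\,\E\sum\nolimits'\bigl(d(Q)+e(Q)\bigr).
\end{equation}

The defects are independent of all the flags, so $\E\sum'd(Q)\le\pi_\ell\Delta_\ell|I|$ by (iii). Next, consider a customer that contributes to $\sum'e(Q)$. By (i), it is light and is served at an age below $b$, in the open block in which it arrived. Its service slot is therefore an element of $X$ of level at most $\ell$. Different customers have different service slots, so by (ii),
\[
\E\sum\nolimits'e(Q)\le\frac{\pi_\ell x_\ell|I|}{8\theta_\ell}.
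\]
Substitute these two bounds into~\eqref{eq:flag}, add the slots of level below $\ell$, and divide by $\pi_\ell|I|$:
\[
x_\ell\le(1-2\theta_\ell)x_{\ell-1}+4\theta_\ell\Delta_\ell+x_\ell/2.
\]
Thus $x_\ell\le2x_{\ell-1}+4\Delta_\ell$. By~\eqref{eq:sumDelta}, \eqref{eq:const} and~\eqref{eq:y},
\[
x_m\le2^{m+2}\cdot5(m+1)\delta=\frac{m+1}{(m+2)^2}\le y.
\]
This is~\eqref{eq:goal}, and Lemma~\ref{lem:key} is proved. \qed

\section{Proof of Theorem~\ref{th:aloha}}\label{sec:proof3}

The constants of Section~\ref{sec:input} are not used in this section.

\subsection{Lower bound}

Under a protocol of ALOHA type, the surviving members of a batch all behave alike. This allows us to avoid cascades completely by choosing the arrival times.

Put $g=\lfloor\log\log N/(4\log\log\log N)\rfloor$, $r=64g^3$ and $P=2r^g$. For large $N$ we have $b^*:=g^{2P}\le N$ and $g^P\ge\log\log N$. Consider the tree of depth $g$ with root $[P,2P)$ in which each node is split into $r$ equal children. For a node $V=[\alpha,\beta)$, put $a=g^\alpha$, $k=g^{\alpha+1}$ and $b=g^\beta$. Then $gk\le b\le k^2$. For $s,t\in[0,b^*)$, let
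\[
q_V(s,t)=\min\{p(s,t),1/k\}
\]
if $t-s\ge a$ and $s,t$ lie in the same aligned interval of length $b$. Otherwise let $q_V(s,t)=0$. The children of $V$ involve disjoint ranges of ages, so the sum of their kernels is at most $q_V$.

\paragraph{Choice of a scale}
We construct a node $V$, a set $\mathcal A$ of allowed arrival times and a set $Z$ of slots that need not be jammed. Start with the root, $\mathcal A=[0,b^*)$ and $Z=\varnothing$. At each step, let
\[
Y=\Bigl\{t\in[0,b^*)\setminus Z\colon\sum_{s\in\mathcal A}q_V(s,t)<g^2\Bigr\}.
\]
If $|Y|\le b^*/g$, stop. Otherwise pass to a child $V'$ with $\sum_{s\in\mathcal A,\,t\in Y}q_{V'}(s,t)\le g^2|Y|/r$, and add $Y$ to $Z$. Remove from $\mathcal A$ every $s$ with $\sum_{t\in Y}q_{V'}(s,t)>1/(16g)$. At most $16g^3|Y|/r=|Y|/4$ times are removed.

The sets added to $Z$ are disjoint, so the procedure stops after fewer than $g$ steps. At the end $|\mathcal A|\ge3b^*/4$. The kernels decrease along the way, so the final kernel $q=q_V$ satisfies
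\begin{equation}\label{eq:Z}
\sum_{t\in Z}q(s,t)\le1/16,\qquad s\in\mathcal A.
\end{equation}
Among the aligned intervals of length $b$, at most a quarter contain more than $4b/g$ slots of $Y$. At most a half have no element of $\mathcal A$ in their first half. Fix an interval $I$ of neither kind, and a time $s_0\in\mathcal A$ in its first half.

\paragraph{Choice of an arrival pattern}
For a finite multiset $\mathcal S$ of elements of $\mathcal A\cap I$, put
\[
L(t)=\frac k2\sum_{s\in\mathcal S}q(s,t),\qquad \Phi(\mathcal S)=\frac{k|\mathcal S|}{64}+\sum_{t\in I\setminus Z}e^{-L(t)}.
\]
Suppose that the multiplicities in $\mathcal S$ are independent Poisson variables with mean $2/(gk)$. Since $1-e^{-x}\ge x/2$ for $0\le x\le1$, every $t\in I\setminus(Z\cup Y)$ satisfies
\[
\E e^{-L(t)}\le\exp\Bigl(-\frac1{2g}\sum_{s\in\mathcal A}q(s,t)\Bigr)\le e^{-g/2}\le1/g.
\]
Hence $\min\Phi\le6b/g$. Take a minimiser $\mathcal S$. Adding an element $s$ cannot decrease $\Phi$, so
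\[
\sum_{t\in I\setminus Z}e^{-L(t)}\bigl(1-e^{-kq(s,t)/2}\bigr)\le k/64,
\]
and therefore
\begin{equation}\label{eq:opt}
\sum_{t\in I\setminus Z}e^{-L(t)}q(s,t)\le1/16,\qquad s\in\mathcal A\cap I.
\end{equation}
Now add $s_0$ to $\mathcal S$, which preserves~\eqref{eq:opt}. Let a separate batch of $k$ customers arrive at each element of $\mathcal S$. The total number of customers satisfies $k\le n\le384b/g+k\le385b/g$. For large $N$ this gives $\log\log N\le n\le N$.

\paragraph{The batches survive}
Stop the process as soon as some batch has lost more than $k/2$ customers. Until then, consider a batch that arrived at $s$, and a slot $t\in I$ with $t-s\ge a$. Given the past, this batch makes exactly one transmission with probability at most $\min\{1,kp(s,t)\}=kq(s,t)$. Independently, all other batches are silent with probability at most $e^{1/2-L(t)}$.

By~\eqref{eq:Z} and~\eqref{eq:opt}, the conditional probabilities that the batch has a success are bounded by deterministic numbers whose sum over $I$ is at most
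\[
a+k/16+e^{1/2}k/16\le k/4.
\]
So the number $\xi$ of its successes in the stopped process satisfies $\E2^\xi\le e^{k/4}$, and $\P\{\xi>k/2\}\le e^{-k/11}$. There are at most $b\le k^2$ batches. With probability at least $1-k^2e^{-k/11}\ge1/2$, every batch keeps at least half of its customers until the end of $I$. On this event, some customer that arrived at $s_0$ has delay at least $b/2\ge gn/770$. This proves (i).

\subsection{Upper bound}

The idea of multiplying the probability $1/\text{age}$ by a factor read from the clock is due to Cai et al.~\cite{Cai}. We take this factor to be a power of the logarithm of the age, which removes the lower-order factors from their bound.

For $t=\sum_it_i2^i$ written in binary, let $z(t)=-2+6\sum_it_i2^{-i-1}$. Define
\[
p(s,t)=\min\Bigl\{\frac12,\ \frac{(\log\tau)^{z(t)}}\tau\Bigr\},\qquad\tau=t-s+3.
\]
Let $n$ be large, put $\omega=\log\log n^3$, and let $B$ be the least power of two with $B\ge6\omega$. Call the aligned intervals of length $B$ \emph{rounds}. In each round, the values $z(t)$ form a grid of spacing $6/B$. They therefore meet every closed real interval of length $1/\omega$ that lies in $[-2,4)$.

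Call a round \emph{calm} if nobody arrives in it or in the preceding round. For a calm round, put
\[
\Psi(z)=\sum_i(\log\tau_i)^z/\tau_i,
\]
where the values $\tau_i$ are taken at the start of the round, and the sum is over the customers then present with $\tau_i\le n^3$. The function $\Psi$ is continuous and non-decreasing, and $\Psi(z+1/\omega)\le e\Psi(z)$. During a calm round, $\tau_i$ and $\log\tau_i$ at most double. So for fixed $z$ between $-2$ and $4$, each term changes by a factor between $1/8$ and $16$. The omitted customers have total transmission probability at most $1$ in each slot.

At most $2n$ rounds are not calm. Since $\sum_{\tau\ge3}1/(\tau\log^2\tau)<2$, at most $2n$ calm rounds have $\Psi(-2)>1$. Call each remaining round \emph{busy} if $\Psi(3)\ge1$, and \emph{quiet} otherwise. The type of a round is determined at its start. Below we use the inequality $1-p\ge4^{-p}$, valid for $0\le p\le1/2$.

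A busy round contains a slot $t$ with $1\le\Psi(z(t))\le e$. If nobody has been served earlier in the round, the total transmission probability at $t$ lies between $1/8$ and $45$. So, given the past, a busy round contains a success with probability at least $c:=4^{-45}/8$.

Tag a customer, and consider the rounds during which its age stays between $T/2$ and $T$. Here $T=CnB$, and $C$ is a large absolute constant. At least $(C/2-5)n$ of these rounds are busy or quiet. A quiet round contains a slot $t$ with $2\le z(t)\le3$. The total transmission probability in that slot is at most $17$. If the tagged customer is still present, it is served there with conditional probability at least $c(\log n)^2/T$.

If the delay of the tagged customer exceeds $T$, then it survives $n$ of these quiet rounds, or at least $(C/2-6)n$ of the rounds are busy. The first event has probability at most
\[
\exp\bigl(-c(\log n)^2/(CB)\bigr)\le n^{-3}
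\]
for large $n$. In the second event, $(C/2-6)n$ busy rounds produce at most $n$ successes. For large $C$ this has probability at most $e^{-n}$, by Chernoff's bound. A union bound over the $n$ customers, together with $B=O(\log\log n)$, proves (ii). \qed

\end{document}
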